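\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gb}{\overline{\mathfrak{g}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sln}{\mathfrak{sl}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\Co}{\mathrm{C}}
\newcommand{\CS}{\operatorname{CS}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\res}{\operatorname{res}}
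\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cint}[1]{\frac{1}{2\pi\mathrm{i}}\int_{#1}}

\begin{document}
\title[Local cohomology of Lax operator algebras]
{Multipoint Lax operator algebras.\\ Local cohomology in all degrees\\ and arbitrary weak singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A multipoint Lax operator algebra over a simple Lie algebra is known to have, up to scale, only one local cohomology class of degree two. We extend this theorem in three directions. First, locality is dropped: Lax operator algebras over semisimple Lie algebras are isomorphic to current algebras, so they are perfect, and all their central extensions can be listed. Next, the bounded and the local classes are determined in every degree. The local ones form the cohomology ring of the free loop group, whatever the genus, the marked points and the Tyurin data. Finally, we classify these classes for every Lie algebra of meromorphic currents that contains a congruence subalgebra and has bounded poles at the weak singularities. In particular, the almost-graded central extension is unique regardless of the shape of these singularities.
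\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Lax operator algebras go back to Krichever's Lax operators with spectral parameter on a curve \cite{Kr}. Krichever and Sheinman \cite{KS} defined them for the classical Lie algebras $\g$. Their elements are $\g$-valued meromorphic functions on a compact Riemann surface $\Sigma$. These may have arbitrary poles at a finite set $A$, and poles of a prescribed shape at finitely many other points, the weak singularities. Without weak singularities one obtains the current algebras of Krichever--Novikov type \cite{KN}. A splitting of $A$ into $N$ in-points and $M$ out-points induces an almost-grading. It extends to the central extensions given by \emph{local} cocycles.

For simple $\g$ there is essentially one such extension. This is due to Schlichenmaier \cite{Saff} for current algebras, to Schlichenmaier and Sheinman \cite{SS} for two-point Lax operator algebras, and to Schlichenmaier \cite[Thm.~6.7]{Slax} in the multipoint case. Sheinman \cite{Sh} carried the definition and the theorem over to semisimple Lie algebras with a $\Z$-grading. This is the most general version known to us. All these results concern degree two, assume a bound on the cocycle, and use the special shape of the weak singularities. Whether the algebras are perfect was left open in \cite[\S3.3]{Slax}.

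\smallskip
To describe our results, let $\g$ be semisimple with exponents $m_1,\dots,m_\ell$. Let $G$ be the simply connected group, $X=\Sigma\setminus A$, and $\A$ the algebra of meromorphic functions with poles only in $A$. We consider all Lie algebras $\fa$ of $\g$-valued meromorphic functions with
\[
\g\otimes f\A\ \subseteq\ \fa\ \subseteq\ \g\otimes f^{-1}\A
\qquad\text{for some } 0\ne f\in\A .
\]
Lax operator algebras are special cases, and no genericity is assumed. Every such $\fa$ is almost-graded. It carries geometric cohomology classes $x_r$ of degree $2m_r+1$ and $y_r(C)$ of degree $2m_r$, where $C$ is a cycle on $X$. Our main result, Theorem~\ref{T:main}, says that the local classes of all degrees form the ring
\[
\Ho^\bullet_{loc}(\fa)=\Lambda_\fa\otimes\C[y_1(C_S),\dots,y_\ell(C_S)].
\]
Here $C_S$ separates the in-points from the out-points, and $\Lambda_\fa$ is the image of $\Ho^\bullet(\g)$ under evaluation at a point. Theorem~\ref{T:bounded} is the analogue for bounded classes. In degree two, for simple $\g$, it follows that \emph{every} such $\fa$ has a unique non-trivial almost-graded central extension up to equivalence and rescaling.

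For a Lax operator algebra $\gb$ we obtain more. It is isomorphic to $\g\otimes\A$ (Theorem~\ref{T:iso}), hence perfect. Its whole cohomology is generated by the geometric classes, and
\[
\Ho^\bullet_{loc}(\gb)\cong\Ho^\bullet(LG,\C),
\]
where $LG$ is the free loop group. For simple $\g$ and genus $g$, the space of all classes of degree two has dimension $2g+N+M-1$. In Section~\ref{S:inv} we also remove locality from the statements of \cite[Thm.~6.7]{Slax} on invariant cocycles and on $\gl(n)$.

\smallskip
Several ingredients are due to others. The reading of Lax operators as sections of a bundle is Krichever's \cite{Kr}. We combine it with the triviality of bundles on affine curves \cite{DS}. The cohomology of $\g\otimes\A$ was computed by Kassel \cite{Ka} in degree two and by Teleman \cite{T1} in all degrees. The geometric cocycles are those of Feigin and Teleman, see \cite[\S2]{T4}. Obtaining the local classes from the classes bounded on either side is the strategy of \cite{Sloc,Slax}. What is added here is the determination of the bounded classes in all degrees (Section~\ref{S:bounded}), and the proof that the even geometric classes stay independent for arbitrary weak singularities (Section~\ref{S:indep}).

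For a general $\fa$ we do not compute the unbounded classes, and we identify the finite-dimensional factor $\Lambda_\fa$ only as the image just described. For $\gl(n)$ we treat only degree two.

\section{The algebras}

Let $\Sigma$ be a compact connected Riemann surface of genus $g$, with field of meromorphic functions $\K$ and local rings $\Oo_\gamma\subset\K$. Let $A$ be the union of the non-empty disjoint sets
\[
I=\{P_1,\dots,P_N\},\qquad O=\{Q_1,\dots,Q_M\}.
\]
Then $X=\Sigma\setminus A$ is an affine curve with coordinate ring $\A$, and
\[
b:=\dim\Ho_1(X,\C)=2g+N+M-1 .
\]
Until Section~\ref{S:inv} the Lie algebra $\g$ is semisimple. Lie algebra cohomology has trivial coefficients $\C$, and no continuity is required of cochains.

\subsection{Lax operator algebras}
We use the definition of \cite{Sh}. Let $W\subset X$ be finite. For $\gamma\in W$ choose $h_\gamma\in\g$ such that $\ad h_\gamma$ is diagonalizable with integer eigenvalues, and let $\g^\gamma_q$ be its eigenspaces. The \emph{Lax operator algebra} $\gb$ consists of the $L\in\g\otimes\K$ that are holomorphic on $X\setminus W$ and have at each $\gamma\in W$ an expansion
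\begin{equation}\label{E:lax}
L=\sum_p L_pw^p,\qquad L_p\in\bigoplus_{q\le p}\g^\gamma_q .
\end{equation}
Here $w\in\K$ is a local coordinate at $\gamma$. The conditions imposed by Tyurin data for $\sln(n)$, $\mathfrak{so}(n)$ and $\mathfrak{sp}(2n)$ in \cite{KS,Slax} are of this form, see \cite[\S4]{Sh}.

\begin{theorem}\label{T:iso}
There is a meromorphic map $\Theta$ from $\Sigma$ to the adjoint group $G_{\ad}$, regular on $X\setminus W$, such that $\gb=\Theta(\g\otimes\A)$. In particular $\gb\cong\g\otimes\A$, and $\gb$ is perfect.
\end{theorem}
\begin{proof}
Let $w^{h_\gamma}\in G_{\ad}(\K)$ act on $\g_q^\gamma$ as multiplication by $w^q$. Then \eqref{E:lax} says that $L\in w^{h_\gamma}(\g\otimes\Oo_\gamma)$. Glue the trivial $G_{\ad}$-bundles on $\Sigma\setminus W$ and on Zariski neighbourhoods of the points $\gamma$ by the functions $w^{h_\gamma}$.

A principal bundle on $\Sigma$ with connected semisimple structure group is algebraically trivial on the complement of any point \cite[Thm.~3]{DS}. So our bundle has a section over $X$. This is an element $\Theta\in G_{\ad}(\K)$, regular on $X\setminus W$, which lies in $w^{h_\gamma}G_{\ad}(\Oo_\gamma)$ for all $\gamma\in W$. Hence $L\in\gb$ if and only if $\Theta^{-1}L$ is regular on $X$.
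\end{proof}

\subsection{Arbitrary weak singularities}
\begin{definition}
A complex Lie subalgebra $\fa\subset\g\otimes\K$ is \emph{of Lax type} if there is a non-zero $f\in\A$ with
\[
\g\otimes f\A\subseteq\fa\subseteq\g\otimes f^{-1}\A .
\]
\end{definition}

Besides the Lax operator algebras, this covers parabolic and parahoric conditions, congruence subalgebras, and conditions that link the jets at different points. Such an algebra need not be perfect or an $\A$-module.

From now on $\fa$ is of Lax type, $W$ is the set of zeros of $f$ in $X$, and $X'=X\setminus W$. For a Lax operator algebra this only adds points with $h_\gamma=0$.

\section{The almost-graded structure}

As in \cite[\S3.3]{Slax}, fix positive rational numbers $a_1,\dots,a_M$ with sum $N$. Put
\begin{gather*}
\nu^+(L)=\min_i\ord_{P_i}L,\qquad \nu^-(L)=\min_j a_j^{-1}\ord_{Q_j}L,\\
F^+_m=\{L\in\fa\mid\nu^+(L)\ge m\},\qquad F^-_k=\{L\in\fa\mid\nu^-(L)\ge-k\}.
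\end{gather*}
Both functions satisfy $\nu^\pm([L,L'])\ge\nu^\pm(L)+\nu^\pm(L')$.

\begin{definition}\label{D:adapted}
A decomposition $\fa=\bigoplus_{n\in\Z}\fa_n$ is \emph{adapted} if there is a constant $c$ such that, for all $m$ and $k$,
\[
\bigoplus_{n\ge m}\fa_n=F_m^+,\qquad
F^-_{k-c}\subseteq\bigoplus_{n\le k}\fa_n\subseteq F^-_{k+c}.
\]
\end{definition}

The almost-gradings of \cite{Slax,Sh} are adapted. The first condition is \cite[Prop.~3.6]{Slax}. The second follows from the description of sums of consecutive homogeneous subspaces by divisors in the proof of \cite[Prop.~3.13]{Slax}. The following construction works for every $\fa$.

\begin{proposition}\label{P:alm}
{\rm(a)} Laurent expansion at the points of $I$ has dense image in $\bigoplus_{i}\g((z_i))$. The same holds at $O$.

{\rm(b)} There is an adapted decomposition. Every adapted decomposition is an almost-grading with $\dim\fa_n=N\dim\g$.
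\end{proposition}
\begin{proof}
(a) By Riemann--Roch this holds for $\g\otimes f\A$, since arbitrary poles are allowed at the other half of $A$.

(b) Let $D_f$ be the divisor of zeros of $f$ in $X$, and put
\[
D_{m,k}=-m\sum_iP_i+\sum_j\lfloor a_jk\rfloor Q_j .
\]
Its degree differs from $(k-m)N$ by at most $M$. The components of elements of $U_{m,k}=F^+_m\cap F^-_k$ are sections of $\Oo(D_{m,k}+D_f)$. So $U_{m,k}$ is finite-dimensional, and it is zero for $k-m\ll0$.

For $k-m\gg0$ we have $\Ho^1(\Sigma,\Oo(D_{m,k}-D_f))=0$. For any $L\in\fa$ there is then an $L_1\in\g\otimes f\A$ with $\nu^+(L_1)\ge m$ and $\nu^-(L-L_1)\ge-k$. Thus
\begin{equation}\label{E:sum}
\fa=F_m^++F_k^-\qquad\text{for } k-m\gg0 .
\end{equation}

Choose a complement $V_{m,k}$ of $U_{m+1,k}+U_{m,k-1}$ in $U_{m,k}$. By induction on $k-m$, the $V_{m',k'}$ with $m'\ge m$ and $k'\le k$ span $U_{m,k}$. The sum of all the $V_{m,k}$ is direct. Indeed, in a non-trivial relation take the terms with the smallest $m$, and among them the one with the largest $k$. This term lies in
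\[
(F^+_{m+1}+U_{m,k-1})\cap F_k^-=U_{m+1,k}+U_{m,k-1},
\]
so it is zero, a contradiction.

For $k-m\gg0$, write an element of $U_{m,k}$ as a sum of elements of $F^+_{m+1}$ and $F^-_{k-1}$, using \eqref{E:sum}. Both summands then lie in $U_{m,k}$, so $V_{m,k}=0$. Hence $V_{m,k}\ne0$ only for $|k-m|$ bounded, and the spaces $\fa_m=\bigoplus_kV_{m,k}$ form an adapted decomposition.

For any adapted decomposition,
\[
[\fa_m,\fa_n]\subseteq F^+_{m+n}\cap F^-_{m+n+2c}\subseteq\bigoplus_{h=m+n}^{m+n+3c}\fa_h .
\]
Finally, $\fa_m\cong F_m^+/F^+_{m+1}$ has dimension $N\dim\g$ by (a).
\end{proof}

We fix an adapted almost-grading. The results will not depend on it.

\section{Cocycles}

\subsection{Chern--Simons forms}
Let $G'$ be a linear algebraic group with Lie algebra $\g'$, and let $\Phi$ be an invariant symmetric form of degree $m+1\ge2$ on $\g'$. Let $(E,D)$ be a graded commutative differential algebra. For $\alpha\in\g'\otimes E^1$ put
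\[
F_\alpha=D\alpha+\tfrac12[\alpha,\alpha],\qquad
\CS(\alpha)=(m+1)\int_0^1\Phi(\alpha,F_{t\alpha}^m)\,dt .
\]
We use the standard identities for the forms of Chern and Simons \cite{CS}. In them $\equiv$ means equality up to an exact term, $\omega\in\g'\otimes E^1$ and $\varphi\in G'(E^0)$:
\begin{align}
D\CS(\alpha)&=\Phi(F_\alpha^{m+1}),\label{E:cs1}\\
\CS(\alpha+\omega)&\equiv\CS(\alpha)+(m+1)\int_0^1\Phi(\omega,F^m_{\alpha+t\omega})\,dt,\label{E:cs2}\\
\CS(\Ad_{\varphi^{-1}}\alpha+\varphi^{-1}D\varphi)&\equiv\CS(\alpha)+\CS(\varphi^{-1}D\varphi).\label{E:cs3}
\end{align}

Suppose now that $E=\bigoplus E^{p,q}$ is bigraded with $p\in\{0,1\}$, and that $D=d+\delta$, where $d$ raises $p$ and $\delta$ raises $q$. Call $\theta\in\g'\otimes E^{0,1}$ \emph{flat} if $\delta\theta+\frac12[\theta,\theta]=0$. Then $F_\theta=d\theta$ has $p=1$, so $\CS(\theta)$ is closed by \eqref{E:cs1}.

\begin{lemma}\label{L:gauge}
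Let $\theta$ be flat and $\varphi\in G'(E^{0,0})$. Then $\theta^\varphi=\Ad_{\varphi^{-1}}\theta+\varphi^{-1}\delta\varphi$ is flat, and
\[
\CS(\theta^\varphi)\equiv\CS(\theta)+\CS(\varphi^{-1}D\varphi).
\]
If $\delta\varphi=0$, the last term vanishes.
\end{lemma}
\begin{proof}
Gauge transformations preserve flatness. Put $\omega=\varphi^{-1}d\varphi$. Both $\omega$ and the curvature of $\theta^\varphi+t\omega$ have $p=1$. As $m\ge1$, \eqref{E:cs2} gives $\CS(\theta^\varphi)\equiv\CS(\theta^\varphi+\omega)$. Now apply \eqref{E:cs3}. If $\delta\varphi=0$, the last term is $\CS(\omega)$, and $F_{t\omega}\in\g'\otimes E^{2,0}=0$.
\end{proof}

\subsection{Geometric cocycles}
The invariant polynomials on $\g$ are spanned by traces of powers in finite-dimensional representations \cite[VIII, \S8.3]{Bou}. So we can choose free generators of the form
\[
\Phi_r(\xi)=\tr_{V_r}(\xi^{m_r+1}),\qquad r=1,\dots,\ell,\qquad 1=m_1\le\dots\le m_\ell .
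\]
Let $\tau_r\in\Ho^{2m_r+1}(G,\C)=\Ho^{2m_r+1}(\g)$ be the class of the Chern--Simons form of the Maurer--Cartan form of $G$ with respect to $\Phi_r$. By the classical transgression theorem, the $\tau_r$ freely generate this exterior algebra.

Take $E^{p,q}=\Hom(\bigwedge^q\fa,\Omega^p(X'))$, with algebraic differential forms, the de Rham differential $d$, the Chevalley--Eilenberg differential $\delta$, and the usual signs. The inclusion of $\fa$ into $\g\otimes\Omega^0(X')$ is a flat element $\theta$. For $\Phi=\Phi_r$ write $\CS(\theta)=u_r+v_r$, where $u_r$ has $p=0$ and $v_r$ has $p=1$. Up to non-zero constants, and with $m=m_r$,
\begin{equation}\label{E:uv}
\begin{aligned}
u_r(L_0,\dots,L_{2m})&=\operatorname{Alt}\Phi_r(L_0,[L_1,L_2],\dots,[L_{2m-1},L_{2m}]),\\
v_r(L_1,\dots,L_{2m})&=\operatorname{Alt}\Phi_r(L_1,dL_2,[L_3,L_4],\dots,[L_{2m-1},L_{2m}]).
\end{aligned}
\end{equation}
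Closedness means that $\delta u_r=0$ and $du_r+\delta v_r=0$. Let $\lambda$ be a linear form on $\Omega^0(X')$ with $\lambda(1)=1$, and let $C$ be a cycle on $X'$ with complex coefficients. We obtain the \emph{geometric classes}
\[
x_r=[\lambda\circ u_r]\in\Ho^{2m_r+1}(\fa),\qquad
y_r(C)=\Big[\cint{C}v_r\Big]\in\Ho^{2m_r}(\fa).
\]
Adding an exact term to $\CS(\theta)$ does not change them.

The class $x_r$ is independent of $\lambda$. Indeed, two choices differ by a form $\mu\circ d$, and $\mu(du_r)=-\mu(\delta v_r)$ is a coboundary. Let $\Lambda_\fa$ be the subalgebra generated by the $x_r$. Taking for $\lambda$ the value at a point $P\in X'$, we see that $\Lambda_\fa$ is the image of $\Ho^\bullet(\g)$ under pull-back along $L\mapsto L(P)$.

The next proposition shows that the weak singularities do not contribute to the even classes. Its lattice argument is in the spirit of Stolin's work on orders in loop algebras \cite{St}.

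\begin{proposition}\label{P:weak}
The class $y_r(C)$ depends only on the class of $C$ in $\Ho_1(X,\C)$.
\end{proposition}
\begin{proof}
The surjection $\Ho_1(X',\C)\to\Ho_1(X,\C)$ has kernel spanned by small circles around the points $\gamma\in W$. So we must show that $\res_\gamma v_r$ is a coboundary.

The $\Oo_\gamma$-span $\mathfrak p$ of $\fa$ is a lattice in $\g\otimes\K$, closed under the bracket. For $L\in\mathfrak p$ the operator $\ad L$ preserves $\mathfrak p$, so its eigenvalues are integral over $\Oo_\gamma$. Weights are rational combinations of roots. Hence the eigenvalues of $L$ on $V_r\otimes\K$ are integral too, and $L$ satisfies a monic equation over $\Oo_\gamma$ there.

The unital $\Oo_\gamma$-algebra of operators generated by $\mathfrak p$ is spanned by ordered monomials in a basis of $\mathfrak p$. It is therefore a finitely generated module, and it preserves a lattice in $V_r\otimes\K$. So there is a $\varphi\in\mathrm{GL}(V_r\otimes\K)$ such that $\varphi^{-1}L\varphi$ is holomorphic at $\gamma$ for all $L\in\fa$.

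Apply Lemma~\ref{L:gauge} with $G'=\mathrm{GL}(V_r)$ and with meromorphic forms in place of $\Omega^\bullet(X')$. It shows that $\res_\gamma v_r(\theta)$ is cohomologous to $\res_\gamma v_r(\varphi^{-1}\theta\varphi)$, which is zero.
\end{proof}

Let $C_i$ and $C_j^*$ be small positively oriented circles around $P_i$ and $Q_j$. The separating cycle is
\[
C_S=\sum_iC_i=-\sum_jC_j^*\qquad\text{in }\Ho_1(X,\C).
\]
The cycles
\begin{equation}\label{E:basis}
C_S,\ C_2,\dots,C_N,\ C_2^*,\dots,C_M^*
\end{equation}
are linearly independent, and $2g$ further cycles complete them to a basis.

\subsection{Bounded and local cocycles}
\begin{definition}
A $q$-cochain is \emph{bounded from above} (respectively \emph{from below}) if it vanishes on $\fa_{n_1}\times\dots\times\fa_{n_q}$ whenever $n_1+\dots+n_q$ is sufficiently large (respectively sufficiently negative). It is \emph{local} if it is both. A cohomology class has one of these properties if some representative does. The corresponding spaces of classes are denoted by $\Ho^\bullet_+(\fa)$, $\Ho_-^\bullet(\fa)$ and $\Ho^\bullet_{loc}(\fa)$.
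\end{definition}

For $q=2$ this is \cite[Def.~5.6]{Slax}. By Definition~\ref{D:adapted}, a cochain $c$ is bounded from above (sign $+$) or from below (sign $-$) if and only if there is an $R$ such that
\begin{equation}\label{E:bd}
c(L_1,\dots,L_q)=0\qquad\text{whenever}\qquad\sum_k\nu^\pm(L_k)>R .
\end{equation}
Hence these cochains form differential subalgebras $\Co^\bullet_\pm(\fa)$ of the algebra $\Co^\bullet(\fa)$ of all cochains.

\begin{lemma}\label{L:cap}
$\Ho^\bullet_{loc}(\fa)=\Ho^\bullet_+(\fa)\cap\Ho^\bullet_-(\fa)$.
\end{lemma}
\begin{proof}
Let $c_\pm\in\Co^\bullet_\pm(\fa)$ be cocycles with $c_+-c_-=\delta\beta$. Let $\beta_+$ agree with $\beta$ on homogeneous tuples of total degree $\le0$ and vanish on the others. Put $\beta_-=\beta_+-\beta$. Then $\beta_\pm\in\Co^\bullet_\pm(\fa)$, so the cocycle $c_+-\delta\beta_+=c_--\delta\beta_-$ is local. The other inclusion is trivial.
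\end{proof}

\section{Classification results}

We need two theorems of Teleman \cite{T1,T2}. They are stated as Theorem~1 and Theorem~0 in \cite{T3}, the latter taken with trivial coefficients; see also \cite[\S3]{T4}. Give $G(\A)$ the direct limit of the classical topologies of its finite-dimensional subvarieties.
\begin{enumerate}
\item[(T1)] The map $G(\A)\to C^\infty(X,G)$ is a homotopy equivalence.
\item[(T2)] As graded vector spaces, $\Ho^\bullet(\g\otimes\A)\cong\Ho^\bullet(G\times(\Omega G)^b,\C)$.
\end{enumerate}
The right-hand side of (T2) is a free graded commutative algebra. For each $r$ it has one generator of degree $2m_r+1$ and $b$ generators of degree $2m_r$.

Let $Z_1,\dots,Z_b$ be a basis of $\Ho_1(X,\C)$. The following proposition is proved in Section~\ref{S:indep}, using only (T1).

\begin{proposition}\label{P:indep}
The monomials in the classes $y_r(Z_k)$ are linearly independent over $\Lambda_\fa$. In other words, the geometric classes generate the subalgebra
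\[
\Lambda_\fa\otimes\C[\,y_r(Z_k)\mid 1\le r\le\ell,\ 1\le k\le b\,]\ \subseteq\ \Ho^\bullet(\fa).
\]
\end{proposition}

\begin{theorem}\label{T:full}
For a Lax operator algebra $\gb$, the ring $\Ho^\bullet(\gb)$ is the free graded commutative algebra on the classes $x_r$ and $y_r(Z_k)$. In particular $\Lambda_{\gb}\cong\Ho^\bullet(\g)$.
\end{theorem}
\begin{proof}
For $\g\otimes\A$ this is Teleman's theorem, and we check it for our generators. On the constants $\g$ the $x_r$ restrict to the $\tau_r$, so they generate a free exterior algebra. By Proposition~\ref{P:indep} the geometric classes generate a free algebra. By (T2) it has the same dimension as $\Ho^\bullet(\g\otimes\A)$ in each degree.

In general, use Theorem~\ref{T:iso}. By Lemma~\ref{L:gauge} with $G'=G_{\ad}$, the isomorphism $\Theta$ preserves the geometric classes.
\end{proof}

The next proposition is proved in Section~\ref{S:bounded}, using Theorem~\ref{T:full} for the loop algebra $\g[z,z^{-1}]$.

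\begin{proposition}\label{P:gen}
The algebra $\Ho_+^\bullet(\fa)$ is generated by the $x_r$ and the $y_r(C_i)$. The algebra $\Ho^\bullet_-(\fa)$ is generated by the $x_r$ and the $y_r(C_j^*)$.
\end{proposition}

The cycles $C_1,\dots,C_N$ are linearly independent, and so are $C_1^*,\dots,C_M^*$. Propositions \ref{P:indep} and \ref{P:gen} therefore classify the bounded classes.

\begin{theorem}\label{T:bounded}
For every algebra $\fa$ of Lax type,
\begin{align*}
\Ho^\bullet_+(\fa)&=\Lambda_\fa\otimes\C[\,y_r(C_i)\mid 1\le r\le \ell,\ 1\le i\le N\,],\\
\Ho^\bullet_-(\fa)&=\Lambda_\fa\otimes\C[\,y_r(C^*_j)\mid 1\le r\le \ell,\ 1\le j\le M\,].
\end{align*}
\end{theorem}

\begin{theorem}\label{T:main}
{\rm(a)} For every algebra $\fa$ of Lax type,
\[
\Ho^\bullet_{loc}(\fa)=\Lambda_\fa\otimes\C[y_1(C_S),\dots,y_\ell(C_S)].
\]

{\rm(b)} For every Lax operator algebra, $\Ho_{loc}^\bullet(\gb)\cong\Ho^\bullet(LG,\C)$ as graded rings. In particular,
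\[
\sum_q\dim\Ho^q_{loc}(\gb)\,t^q=\prod_{r=1}^\ell\frac{1+t^{2m_r+1}}{1-t^{2m_r}} .
\]
\end{theorem}
\begin{proof}
Choose the basis $Z_k$ so that it contains the cycles \eqref{E:basis}. By Proposition~\ref{P:indep} the geometric classes generate a polynomial ring over $\Lambda_\fa$. In it, $\Ho^\bullet_+(\fa)$ is the subring in the variables attached to $C_S,C_2,\dots,C_N$. Likewise $\Ho_-^\bullet(\fa)$ is the subring in the variables attached to $C_S,C_2^*,\dots,C_M^*$. Their intersection is the subring in the variables $y_r(C_S)$, and Lemma~\ref{L:cap} gives (a).

Part (b) follows from Theorem~\ref{T:full} and $LG\simeq G\times\Omega G$.
\end{proof}

\begin{corollary}\label{C:two}
Let $\g$ be simple with Killing form $\kappa$, and put
\[
\gamma_C(L,L')=\cint{C}\kappa(L,dL').
\]

{\rm(a)} For every $\fa$ of Lax type, $[\gamma_{C_1}],\dots,[\gamma_{C_N}]$ is a basis of $\Ho^2_+(\fa)$, and $[\gamma_{C_S}]$ is a basis of $\Ho^2_{loc}(\fa)$. Thus $\fa$ has exactly one non-trivial almost-graded one-dimensional central extension, up to equivalence and rescaling.

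{\rm(b)} For a Lax operator algebra, $C\mapsto[\gamma_C]$ is an isomorphism $\Ho_1(X,\C)\to\Ho^2(\gb)$. The universal central extension of $\gb$ has a centre of dimension $2g+N+M-1$.
\end{corollary}
\begin{proof}
The only generators of degree $\le2$ are the $y_1(C)$, and these are a fixed non-zero multiple of $[\gamma_C]$. The universal central extension exists since $\gb$ is perfect, and its centre is dual to $\Ho^2(\gb)$.
\end{proof}

\begin{remark}
{\bf 1.} Part (b) also follows from Theorem~\ref{T:iso} and Kassel's theorem \cite{Ka}, without (T1) and (T2).

{\bf 2.} The factor $\Lambda_\fa$ does depend on the weak singularities. Let $\fa=\g\otimes f\A$ with $W\ne\emptyset$, and let $\lambda$ extend the evaluation of functions in $\A$ at a zero of $f$. Then $\lambda\circ u_r=0$, so $\Lambda_\fa=\C$.
\end{remark}

\section{Independence of the geometric classes}\label{S:indep}

We prove Proposition~\ref{P:indep}. The idea is that spheres in a congruence subgroup of $G(\A)$ act on the geometric classes as partial derivatives. This adapts the familiar argument that primitive elements of a Hopf algebra are algebraically independent.

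We may take the $Z_k$ to be loops in $X'$ that form a basis of $\Ho_1(X,\Z)$. Let $\mathcal G$ be the kernel of the reduction map $j:G(\A)\to G(\A/f^2\A)$.

\subsection{Spheres in the congruence subgroup}
Fix an exponent $m$. A continuous map $\sigma:S^{2m}\to C^\infty(X,G)$ gives a map $\tilde\sigma:S^{2m}\times X\to G$. Its \emph{period vector} has the entries
\[
p_{r,k}(\sigma)=\langle\tilde\sigma^*\tau_r,\,[S^{2m}\times Z_k]\rangle,\qquad m_r=m,\quad 1\le k\le b .
\]

\begin{lemma}\label{L:spheres}
The period vectors of the continuous maps $S^{2m}\to\mathcal G$ span the complex vector space of all such vectors.
\end{lemma}
\begin{proof}
First consider maps to $C^\infty(X,G)$. Given $s:X\to S^1$ and $\alpha:S^{2m+1}\to G$, form the composition
\[
S^{2m}\times X\longrightarrow S^{2m}\times S^1\longrightarrow S^{2m}\wedge S^1=S^{2m+1}\longrightarrow G .
\]
Its periods are $\pm\langle\tau_r,\alpha\rangle\deg(s|_{Z_k})$. The degrees can be prescribed freely. The $\tau_r$ with $m_r=m$ are linearly independent on $\pi_{2m+1}(G)$, because $G$ is rationally a product of odd spheres. So these period vectors span. By (T1) they are period vectors of maps $\sigma_0:S^{2m}\to G(\A)$.

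It remains to move $\sigma_0$ into $\mathcal G$. The connected algebraic group $G(\A/f^2\A)$ has finite $\pi_{2m}$. Compose $\sigma_0$ with a self-map of the sphere of suitable positive degree. This multiplies the periods by that degree and makes $j\sigma_0$ null-homotopic. Subdividing a null-homotopy, we write $j\sigma_0$ as a finite product of maps with values in any given neighbourhood of $1$.

Choose a basis $e_1,\dots,e_n$ of $\g$ consisting of nilpotent elements. The map
\[
(\A/f^2\A)^n\to G(\A/f^2\A),\qquad(c_1,\dots,c_n)\mapsto\exp(c_1e_1)\cdots\exp(c_ne_n)
\]
is a local homeomorphism at $0$. Hence $j\sigma_0$ is a finite product of factors $\exp(c\,e_i)$ with continuous maps $c:S^{2m}\to\A/f^2\A$.

Lift the maps $c$ by a linear section $\A/f^2\A\to\A$. As the $e_i$ are nilpotent, this gives a map $\psi:S^{2m}\to G(\A)$ with $j\psi=j\sigma_0$. Scaling all the $c$ to zero shows that $\psi$ is null-homotopic. So $\sigma_0\psi^{-1}$ has values in $\mathcal G$ and the same periods as $\sigma_0$.
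\end{proof}

\subsection{The action of a sphere on cohomology}
\begin{lemma}\label{L:act}
Let $\sigma:S^{2m}\to\mathcal G$ be continuous. There is an algebra homomorphism
\[
\rho_\sigma:\Ho^\bullet(\fa)\to\Ho^\bullet(\fa)\otimes\C[\varepsilon]/(\varepsilon^2),\qquad\deg\varepsilon=2m,
\]
that fixes all $x_r$ and all $y_r(Z_k)$ with $m_r\ne m$, and satisfies
\[
\rho_\sigma(y_r(Z_k))=y_r(Z_k)+p_{r,k}(\sigma)\,\varepsilon\qquad\text{for } m_r=m .
\]
\end{lemma}
\begin{proof}
Embed $G$ in a matrix group. By compactness, $\sigma$ has values in the reduced affine variety $Y$ of those elements of $\mathcal G$ whose entries lie in some finite-dimensional subspace of $\A$. Let $\varphi\in G(\Oo(Y)\otimes\A)$ be the tautological element. It is congruent to $1$ modulo $f^2$.

Let $\Omega^\bullet(Y)$ be the complex of K\"ahler forms. We use the bigraded algebra
\[
E^{p,\bullet}=\Hom\big(\textstyle\bigwedge^\bullet\fa,\ \Omega^\bullet(Y)\otimes\Omega^p(X')\big),
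\]
where $\delta$ now includes the de Rham differential of $Y$. For $L\in\fa\subseteq\g\otimes f^{-1}\A$ we have
\[
\Ad_{\varphi^{-1}}L-L\in\Oo(Y)\otimes\g\otimes f\A,\qquad
\varphi^{-1}\delta\varphi\in\Omega^1(Y)\otimes\g\otimes f^2\A .
\]
Since $\g\otimes f\A\subseteq\fa$, the flat element $\theta^\varphi$ lies in $\Hom(\bigwedge^\bullet\fa,\Omega^\bullet(Y)\otimes\fa)$. Substituting $\theta^\varphi$ for $\theta$ in cochains therefore defines a homomorphism of differential algebras
\[
\Co^\bullet(\fa)\to\Hom\big(\textstyle\bigwedge^\bullet\fa,\Omega^\bullet(Y)\big).
\]
The cohomology of the target is $\Hom(\Ho_\bullet(\fa),\Ho^\bullet(\Omega^\bullet(Y)))$.

For every affine variety $Y$, singular or not, there is a functorial ring homomorphism $\Ho^\bullet(\Omega^\bullet(Y))\to\Ho^\bullet(Y,\C)$, which is the de Rham isomorphism when $Y$ is smooth. It is obtained by pulling forms back to a smooth proper hypercovering \cite[\S\S5.3, 6.2]{De}. Composing with it and with $\sigma^*$, we get an algebra homomorphism
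\[
\rho_\sigma:\Ho^\bullet(\fa)\to\Hom(\Ho_\bullet(\fa),\Ho^\bullet(S^{2m},\C))=\Ho^\bullet(\fa)\otimes\Ho^\bullet(S^{2m},\C).
\]

The substitution sends the cocycles defining $x_r$ and $y_r(Z_k)$ to the corresponding expressions in $\CS(\theta^\varphi)$. By Lemma~\ref{L:gauge}, this element is cohomologous to $\CS(\theta)+\CS(\varphi^{-1}D\varphi)$. The second summand is the pull-back, under $\varphi:Y\times X'\to G$, of the form representing $\tau_r$.

So $\rho_\sigma$ adds to $x_r$ the restriction of $\tilde\sigma^*\tau_r$ to $S^{2m}\times\{P\}$, with $P\in X'$. This class has odd degree and vanishes. To $y_r(Z_k)$ it adds $\pm(2\pi\mathrm i)^{-1}$ times the integral of $\tilde\sigma^*\tau_r$ along $Z_k$, which lies in $\Ho^{2m_r}(S^{2m},\C)$. This is zero for $m_r\ne m$. For $m_r=m$ it equals $p_{r,k}(\sigma)\varepsilon$, with a suitably normalized generator $\varepsilon$.
\end{proof}

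\begin{proof}[Proof of Proposition~\ref{P:indep}]
Let $J$ be the kernel of the map $\Lambda_\fa[t_{r,k}]\to\Ho^\bullet(\fa)$ that sends the variable $t_{r,k}$ to $y_r(Z_k)$. Let $Q\in J$. Apply $\rho_\sigma$ to the relation $Q(y)=0$ and take the coefficient of $\varepsilon$. This gives
\[
\sum_{m_r=m}\ \sum_k\ p_{r,k}(\sigma)\,\frac{\partial Q}{\partial t_{r,k}}\in J .
\]
By Lemma~\ref{L:spheres}, used for each exponent $m$, the ideal $J$ is stable under all partial derivatives.

If $Q\ne0$, differentiate it according to one of its monomials of highest degree. This produces a non-zero element of $J\cap\Lambda_\fa$. But $\Lambda_\fa$ is a subalgebra of $\Ho^\bullet(\fa)$, so $J\cap\Lambda_\fa=0$. Hence $J=0$.
\end{proof}

\section{The bounded classes}\label{S:bounded}

We prove Proposition~\ref{P:gen} for $\Ho^\bullet_-(\fa)$. For $\Ho_+^\bullet(\fa)$, replace $O$ by $I$ and all weights $a_j$ by $1$. Choose local coordinates $z_j$ at $Q_j$ and put
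\[
\hat\fl=\bigoplus_{j=1}^M\g((z_j)),\qquad \fl=\bigoplus_{j=1}^M\g[z_j,z_j^{-1}].
\]
The function $\nu^-$ is defined on $\hat\fl$. So \eqref{E:bd} defines a complex $\Co_-^\bullet(\mathfrak m)$ for every subalgebra $\mathfrak m\subseteq\hat\fl$.

\begin{lemma}\label{L:dense}
If $\mathfrak m$ is dense in $\hat\fl$, restriction $\Co_-^\bullet(\hat\fl)\to\Co^\bullet_-(\mathfrak m)$ is an isomorphism of differential algebras.
\end{lemma}
\begin{proof}
Let $c\in\Co_-^q(\mathfrak m)$, and approximate $\xi_1,\dots,\xi_q\in\hat\fl$ by elements $\xi_k'\in\mathfrak m$. The numbers $\nu^-(\xi_k')$ stay bounded below. By multilinearity and \eqref{E:bd}, the value $c(\xi_1',\dots,\xi'_q)$ is constant once the approximations are close enough. This value defines an extension of $c$ with the same bound $R$. The same argument shows that a bounded extension is unique.
\end{proof}

Both $\fa$ and $\fl$ are dense, the first by Proposition~\ref{P:alm}. Hence
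\begin{equation}\label{E:compare}
\Co_-^\bullet(\fa)\cong\Co_-^\bullet(\hat\fl)\cong\Co^\bullet_-(\fl).
\end{equation}

The formulas \eqref{E:uv} make sense on each summand $\g((z_j))$. Let $x_{r,j}$ be the constant term of $u_r$ there, and $y_{r,j}$ the residue of $v_r$. These are cocycles on $\hat\fl$. They vanish as soon as the orders of the $j$-th components of their arguments have positive sum. So they lie in $\Co^\bullet_-(\hat\fl)$. Their restrictions to $\fa$ represent $x_r$ and $y_r(C_j^*)$.

By \eqref{E:compare}, Proposition~\ref{P:gen} now follows from the next lemma.

\begin{lemma}
The classes of the $x_{r,j}$ and $y_{r,j}$ generate the cohomology ring of the complex $\Co^\bullet_-(\fl)$.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{T:full} with $X=\C^*$ and no weak singularities. By the K\"unneth formula, the classes in question generate $\Ho^\bullet(\fl)$. So it suffices to show that the inclusion $\Co_-^\bullet(\fl)\subset\Co^\bullet(\fl)$ induces an isomorphism in cohomology.

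Grade $\fl$ by giving $\g z_j^n$ the weight $n/a_j$. The chain complex $\bigwedge^\bullet\fl$ is the direct sum of its weight spaces, and $\Co^\bullet_-(\fl)$ consists of the linear forms that vanish in all sufficiently large weights.

The cocycles $x_{r,j}$ and $y_{r,j}$ vanish outside weight zero, and so do their products. These products span $\Ho^\bullet(\fl)$, which is the dual of $\Ho_\bullet(\fl)$. Hence $\Ho_\bullet(\fl)$ is concentrated in weight zero.

The sum of the non-zero weight spaces of $\bigwedge^\bullet\fl$ therefore has a contracting homotopy that preserves weights. Its transpose preserves $\Co^\bullet_-(\fl)$. So both $\Co^\bullet_-(\fl)$ and $\Co^\bullet(\fl)$ retract onto the dual of the weight zero subcomplex.
\end{proof}

\section{$\La$-invariant cocycles and the case of $\gl(n)$}\label{S:inv}

In this section $\gb$ is one of the classical Lax operator algebras of \cite{Slax}, and $\La$ is the Lie algebra of vector fields of $X$. Fix a connection form $\omega$ as in \cite[\S4.2]{Slax}, and put $\nabla=d+[\omega,\cdot\,]$. The operators $\nabla_e$, $e\in\La$, are derivations of $\gb$. A two-cocycle $\gamma$ is \emph{$\La$-invariant} if always
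\[
\gamma(\nabla_eL,L')+\gamma(L,\nabla_eL')=0 .
\]
By \cite[Props.~5.1, 5.4, 5.7]{Slax}, the forms
\[
\gamma_{1,\omega,C}(L,L')=\cint{C}\tr(L\,\nabla L'),\qquad
\gamma_{2,C}(L,L')=\cint{C}\tr L\cdot d\tr L'
\]
are $\La$-invariant cocycles that depend only on the class of $C$ in $\Ho_1(X,\C)$. We show that there are no others, with no assumption of boundedness.

The following lemma is known for bounded forms \cite{Sloc} and in genus zero \cite{Szero}.

\begin{lemma}\label{L:scalar}
Let $\gamma$ be an antisymmetric bilinear form on $\A$ with $\gamma(e.h,k)+\gamma(h,e.k)=0$ for all $e\in\La$ and $h,k\in\A$. Then $\gamma(h,k)=\cint{C}h\,dk$ for a unique $C\in\Ho_1(X,\C)$.
\end{lemma}
\begin{proof}
The functions $e.h$ span an ideal of $\A$ without common zeros, so they span $\A$. As $\gamma(e.h,1)=0$, we get $\gamma(\A,1)=0$.

View $\gamma$ as a linear form on $\A\otimes\A$. Let the subscripts $1$ and $2$ refer to the two factors, and put $T_e=e_1+e_2$. Then $\gamma\circ T_e=0$. For $F\in\A\otimes\A$ the Leibniz rule gives
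\[
T_{hke}F-T_{he}(k_2F)-T_{ke}(h_2F)+T_e(h_2k_2F)=(h_1-h_2)(k_1-k_2)\,e_1F .
\]
The elements $e_1F$ span $\A\otimes\A$. So $\gamma$ vanishes on the square of the ideal of the diagonal.

The quotient by this square is identified with $\A\oplus\Omega^1(X)$ by $h\otimes k\mapsto(hk,h\,dk)$. Since $\gamma(\A,1)=0$, we obtain $\gamma(h,k)=\mu(h\,dk)$ for a unique linear form $\mu$ on $\Omega^1(X)$. Moreover $\mu(dk)=\gamma(1,k)=0$. So $\mu$ is a linear form on $\Omega^1(X)/d\A=\Ho^1(X,\C)$.
\end{proof}

\begin{theorem}
{\rm(a)} Let $\g$ be simple. Every class in $\Ho^2(\gb)$ contains exactly one $\La$-invariant cocycle. It equals $\gamma_{1,\omega,C}$ for a unique $C\in\Ho_1(X,\C)$.

{\rm(b)} Let $\g=\gl(n)$ with $n\ge2$. Then
\[
\Ho^2(\gb)\cong\big(\textstyle\bigwedge^2\A\big)^*\oplus\Ho_1(X,\C).
\]
Every $\La$-invariant cocycle equals $\gamma_{1,\omega,C}+\gamma_{2,C'}$ for unique $C,C'\in\Ho_1(X,\C)$. The classes whose restriction to the scalar subalgebra is $\La$-invariant form a space of dimension $2(2g+N+M-1)$.
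\end{theorem}
\begin{proof}
(a) The cocycle $\gamma_{1,\omega,C}$ differs from a fixed non-zero multiple of $\gamma_C$ by the coboundary $-\cint{C}\tr(\omega[L,L'])$. By Corollary~\ref{C:two}, each class contains $\gamma_{1,\omega,C}$ for exactly one $C$.

It remains to show that an invariant coboundary $\phi([L,L'])$ is zero. Invariance means $\phi(\nabla_e[L,L'])=0$. Since $\gb$ is perfect, $\phi\circ\nabla_e=0$ for all $e$. Now
\[
(e.h)L=\nabla_e(hL)-\nabla_{he}L,
\]
and the $e.h$ span $\A$. So $\phi=0$.

(b) By \cite[\S2.1]{Slax} we have $\gb=\A\oplus\overline{\sln}(n)$ with $\A$ central, and $\nabla_e$ preserves both summands. The cocycle identity gives $\gamma(h,[L,L'])=0$ for $h\in\A$. Since $\overline{\sln}(n)$ is perfect, every cocycle is the sum of its restrictions to the two summands. With Corollary~\ref{C:two} this gives the formula for $\Ho^2(\gb)$, and Lemma~\ref{L:scalar} gives the dimension.

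If $\gamma$ is invariant, then by (a) its restriction to $\overline{\sln}(n)$ is $\gamma_{1,\omega,C}$ for a unique $C$. The difference $\gamma-\gamma_{1,\omega,C}$ is an invariant form on $\A$. By Lemma~\ref{L:scalar} it equals $\gamma_{2,C'}$ for a unique $C'$.
\end{proof}

Invariance on the scalars cannot be dropped in (b), even for local classes. Every antisymmetric form on $\A$ that is supported on finitely many pairs of homogeneous basis elements is a local cocycle, and different forms give different classes.

\end{document}
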